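\let\oldvec\vec
\documentclass{llncs}
\let\vec\oldvec

\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb}

\newtheorem{fact}[lemma]{Fact}
\newcommand{\kcs}{{\sc $k$-Connected Subgraph}}
\newcommand{\opt}{{\sf opt}}
\newcommand{\sem}{\setminus}
\newcommand{\subs}{\subseteq}

\begin{document}

\title{A short proof of the $(4+\epsilon)$-approximation for $k$-connected~subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Nutov \cite{N} proved that the undirected {\kcs} problem admits ratio $2(2+1/\ell)$ whenever $n \geq k[(k^2-1)(2k^2-3k+2)^{\ell-1}+1]$. We give a short proof. It uses the same two classical subroutines, and otherwise needs only a maximum flow computation and one counting lemma. It also replaces the exponential dependence on $\ell$ by a linear one: the ratio is $6$ already for $n \geq 4k^2$, and in this range it is at most $4+8k^4/n$.
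\end{abstract}

\section{Introduction}

A graph on more than $k$ nodes is {\bf $k$-connected} if it stays connected after the deletion of any $k-1$ nodes. All graphs here are undirected unless we say otherwise, and our subject is the following problem.

\begin{center} \fbox{\begin{minipage}{0.96\textwidth} \noindent
\underline{\kcs} \\
{\em Input:} \ An integer $k$ and a $k$-connected graph $\hat G=(V,\hat E)$ with costs $c_e \geq 0$. \\
{\em Output:} A cheapest edge set $E \subs \hat E$ for which $(V,E)$ is $k$-connected.
\end{minipage}}\end{center}

We write $n=|V|$ and denote the optimal cost by $\opt$. The problem is NP-hard for $k \geq 2$. Iterative rounding \cite{Jain} cannot be applied as it stands, since the natural LP has extreme points all of whose coordinates are small \cite{ACL}. Cheriyan and V\'egh \cite{CV} found a way around this when $n$ is large compared with $k$. Call a nonempty node set {\bf rogue} if it has fewer than $k$ nodes and fewer than $k$ neighbors. They showed that a subgraph with no rogue set can be completed by iterative rounding at cost $2\opt$, and that such a subgraph can be bought for $4\opt$. Fukunaga, Nutov and Ravi \cite{FNR} widened the range of $n$, and Nutov \cite{N} lowered the price of the subgraph to $(2+2/\ell)\opt$. Recently Belgi and Nutov \cite{BN} obtained a larger constant ratio that holds for all $n$ and $k$. Table~\ref{tab} lists these bounds.

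\begin{table}[htbp] \small
\begin{center}
\begin{tabular}{|l|l|l|} \hline
{\em Ratio} & {\em Range} & {\em Reference} \\ \hline\hline
$23$ & all $n,k$ & \cite{BN} \\ \hline
$\lceil (k+1)/2 \rceil$ & $k \leq 7$ & see \cite{ADNP,KN} \\ \hline
$6$ & $n \geq k^3(k-1)+k$, later $n \geq k^3$ & \cite{CV}, \cite{FNR} \\ \hline
$4+2/\ell$ & $n \geq k[(k^2-1)(2k^2-3k+2)^{\ell-1}+1]$ & \cite{N} \\ \hline
$4+2/\ell$ & $n \geq 4k(k-1)[1+(\ell-1)k^2]$, \ $k \geq 3$ & Theorem~\ref{t:lin} \\ \hline
\end{tabular}
\end{center}
\caption{\small Constant ratios for undirected {\kcs}.} \label{tab}
\vspace*{-0.5cm}
\end{table}

Our purpose is to give a simpler proof of the main result of \cite{N}.

\begin{theorem}[Nutov \cite{N}] \label{t:main}
If $\ell \geq 1$ is an integer and $n \geq k[(k^2-1)(2k^2-3k+2)^{\ell-1}+1]$, then {\kcs} can be approximated within $2(2+1/\ell)$ in polynomial time.
\end{theorem}

The proof in \cite{N} grows a nested sequence of node sets and covers two biset functions at each step. It charges these covers to an LP solution through a telescoping sum. The sets in the sequence are unions of small deficient sets, which are not known to be efficiently computable. They are therefore discovered by running iterative rounding repeatedly and examining its failures.

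None of this is needed below. One maximum flow can certify that a node lies in no rogue set, and the certificate, which we call a bundle, spans only $k^2$ nodes. In a solution of the rooted problem, most nodes have a bundle, even after many edges are deleted. We can thus peel off from one such solution $\ell$ edge-disjoint subgraphs, each certifying $k$ nodes. The cheapest of them costs at most $2\opt/\ell$. A second rooted solution, rooted at its $k$ certified nodes, then removes all rogue sets.

Several ingredients come from earlier work. The plan of two rooted computations followed by iterative rounding is from \cite{CV}, which builds on Jackson and Jord\'an \cite{JJ}. Taking the cheapest of $\ell$ candidates is from \cite{N}. Our counting lemma uses the uncrossing of minimal sets from \cite{CV} and an auxiliary digraph as in \cite{FNR,N}. It saves a factor of order $k$ over those papers by giving every node its own minimal set. Joining all nodes to a sink by arcs of small capacity is a familiar way to find unbalanced cuts \cite{HKPS,NSY}. The new step is to use the resulting flows as small certificates and to pack them.

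Nutov also extends Theorem~\ref{t:main} to the covering of symmetric crossing supermodular biset functions. Our argument works with paths, and we make no claim about that extension.

\section{Rogue sets and bundles of paths} \label{s:bundles}

We identify an edge set $J \subs \hat E$ with the graph $(V,J)$. For $A \subs V$ let $\Gamma_J(A)$ be the set of nodes outside $A$ that have a neighbor in $A$. When $J$ is clear we write $\Gamma(A)$, and we put $A^+=A \cup \Gamma(A)$. We will use a standard inequality.

\begin{fact} \label{f:posi}
$|\Gamma(A \sem B^+)|+|\Gamma(B \sem A^+)| \leq |\Gamma(A)|+|\Gamma(B)|$ for all $A,B \subs V$.
\end{fact}
\begin{proof}
A node of $\Gamma(A \sem B^+)$ lies in $A^+$ and not in $B$, so it belongs to $\Gamma(A) \sem B$ or to $\Gamma(B) \cap A$. Likewise, a node of $\Gamma(B \sem A^+)$ belongs to $\Gamma(B) \sem A$ or to $\Gamma(A) \cap B$. The sizes of these four sets sum to $|\Gamma(A)|+|\Gamma(B)|$. \qed
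\end{proof}

\begin{definition}
A node set $R$ {\bf anchors} $J$ if $|\Gamma_J(A)| \geq k$ for every nonempty $A \subs V \sem R$.
\end{definition}

The next two lemmas are the subroutines that we take from the literature. The proof in \cite{N} relies on their biset versions.

\begin{lemma}[\cite{FT,KR}] \label{l:root}
Given a set $R$ of $k$ nodes, one can compute in polynomial time an edge set $J \subs \hat E$ that is anchored by $R$ and has $c(J) \leq 2\opt$.
\end{lemma}

We recall the reduction. Bidirect $\hat G$ and add a root $s$ with a free arc to each node of $R$. The Frank--Tardos algorithm \cite{FT} finds a cheapest subdigraph with $k$ internally disjoint paths from $s$ to every node; let $J$ be its underlying edge set on $V$. A bidirected optimal solution, together with the free arcs, is feasible, so $c(J) \leq 2\opt$. If $v \in A \subs V \sem R$, then each of the $k$ paths from $s$ to $v$ passes through $\Gamma_J(A)$, so $R$ anchors $J$.

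\begin{lemma}[\cite{CV}, see also \cite{FJW}] \label{l:round}
Given an edge set $J \subs \hat E$ with no rogue set, one can compute in polynomial time an edge set $F \subs \hat E$ such that $J \cup F$ is $k$-connected and $c(F) \leq 2\opt$.
\end{lemma}

This is the iterative rounding theorem, Corollary~2.2 with Fact~2.3 in the arXiv version of \cite{CV}.

Every rogue set of a graph anchored by $R$ meets $R$. So what we need is a cheap way to keep some $k$ nodes out of all rogue sets. We use the following two notions, which are dual to each other.

\begin{definition}
A {\bf bundle} at a node $v$ is a family of $k^2$ paths from $v$ (the one-node path is allowed) such that
\begin{itemize}
\item[{\rm (a)}] the paths end at distinct nodes;
\item[{\rm (b)}] each node other than $v$ lies on at most $k$ of the paths;
\item[{\rm (c)}] the paths contain only $k^2$ nodes in total.
\end{itemize}
A nonempty set $A \subs V$ is {\bf thin} if $k|\Gamma(A)|+|A|<k^2$.
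\end{definition}

\begin{lemma} \label{l:safe}
If $J$ contains a bundle at $v$, then $v$ lies in no rogue set of $J$.
\end{lemma}
\begin{proof}
Let $v \in A$ and $|\Gamma(A)| \leq k-1$. By (b), at most $k(k-1)$ paths of the bundle meet $\Gamma(A)$. At least $k$ paths therefore stay inside $A$, and (a) gives $|A| \geq k$. \qed
\end{proof}

\begin{lemma} \label{l:flow}
Given $J$ and $v$, one can find in polynomial time a bundle at $v$ in $J$ or a thin set of $J$ that contains $v$.
\end{lemma}
\begin{proof}
Give the edges of $J$ infinite capacity and the nodes other than $v$ capacity $k$. Add a sink $t$ and an arc $ut$ of capacity $1$ for every $u \in V$. Compute an integral maximum flow from $v$ to $t$.

Suppose that its value is less than $k^2$. A minimum cut consists of a node set $S \subs V \sem \{v\}$ and a set $Z$ of arcs entering $t$, with $k|S|+|Z|<k^2$. Let $A$ be the component of $v$ in $J-S$. Then $\Gamma(A) \subs S$, and $ut \in Z$ for all $u \in A$. Hence $A$ is thin.

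Otherwise, decomposing the flow and dropping $t$ gives $k^2$ paths that satisfy (a) and (b). As long as some path contains a node at which no path ends, stop that path at this node. This keeps (a) and (b) and reduces the total length. Finally every node on the paths is one of the $k^2$ ends, which is (c). \qed
\end{proof}

In the next section we prove the following strengthening of Theorem~\ref{t:main}.

\begin{theorem} \label{t:lin}
If $k \geq 3$ and $\ell \geq 1$ are integers and $n \geq 4k(k-1)[1+(\ell-1)k^2]$, then {\kcs} can be approximated within $4+2/\ell$ in polynomial time.
\end{theorem}

To deduce Theorem~\ref{t:main}, recall that $k=1$ is the minimum spanning tree problem and that $k=2$ admits ratio $2$ \cite{ADNP}. For $k \geq 3$ we have $k^2-1 \geq 4(k-1)$ and
$$
(2k^2-3k+2)^{\ell-1} \geq (1+k^2)^{\ell-1} \geq 1+(\ell-1)k^2 \ ,
$$
so the assumption of Theorem~\ref{t:main} implies that of Theorem~\ref{t:lin}.

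The bounds in the abstract also follow. The case $\ell=1$ gives ratio $6$ for $n \geq 4k(k-1)$. The largest admissible $\ell$ satisfies $n<4k(k-1)(1+\ell k^2)<4k^4\ell$, so $2/\ell<8k^4/n$.

\section{Packing bundles (Theorem~\ref{t:lin})} \label{s:pack}

We first show that a graph with a small anchor has few nodes in thin sets.

\begin{lemma} \label{l:count}
If $k \geq 3$ and $R$ anchors $J$, then the union $U$ of the thin sets of $J$ has at most $(4k-5)|R|$ nodes.
\end{lemma}
\begin{proof}
Let $A$ be thin and let $j=|A \cap R|$. We claim that $|A|<kj$. This is clear if $A \subs R$. Otherwise $k \leq |\Gamma(A \sem R)| \leq |\Gamma(A)|+j$, and thinness gives $|A|<k(k-|\Gamma(A)|) \leq kj$. In particular $j \geq 1$. Thinness also gives $|\Gamma(A)| \leq k-1$, so $|A^+| \leq kj+k-2$ and
\begin{equation} \label{e:size}
2|A^+|-1 \ \leq \ 2kj+(2k-5) \ \leq \ (4k-5)\,|A \cap R| \ .
\end{equation}

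For each $v \in U$ choose an inclusion-minimal thin set $A_v$ containing $v$. Form a digraph on $U$ with an arc from $v$ to every other node of $A_v^+ \cap U$. We claim that if distinct nodes $u,v$ are joined by no arc, then $A_u \cap A_v=\emptyset$. Indeed, in this case $u \in A_u \sem A_v^+$ and $v \in A_v \sem A_u^+$. By Fact~\ref{f:posi}, the sum of $k|\Gamma(X)|+|X|$ over these two sets $X$ is at most its sum over $A_u$ and $A_v$, which is less than $2k^2$. So one of them, say $A_u \sem A_v^+$, is thin. By minimality it equals $A_u$, and the claim follows.

Every nonempty digraph has a node whose indegree is at most its outdegree. Select such a node $v$, delete it together with its in- and out-neighbors, and repeat on the remaining digraph until no node is left. The step that selects $v$ deletes at most $1+2(|A_v^+|-1)$ nodes. No arc joins two selected nodes, so their sets $A_v$ are pairwise disjoint. Summing (\ref{e:size}) over the selected nodes gives
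$$
|U| \ \leq \ \sum_v (2|A_v^+|-1) \ \leq \ (4k-5)\sum_v |A_v \cap R| \ \leq \ (4k-5)|R| \ ,
$$
which is the stated bound. \qed
\end{proof}

The algorithm is as follows.

\medskip

\begin{algorithm}[H]
\caption{{\sc Bundle-Packing}$(\hat G,c,k,\ell)$}
let $R$ be any set of $k$ nodes, and compute $I$ anchored by $R$ (Lemma~\ref{l:root}) \\
\For{$i=1$ \KwTo $\ell$}
{
find a set $T_i$ of $k$ nodes and a bundle in $I$ at each of them (Lemma~\ref{l:flow}) \\
let $H_i$ be the set of edges of these $k$ bundles \\
delete $H_i$ from $I$, and add the nodes of these bundles to $R$
}
let $H_j$ be the cheapest of $H_1,\ldots,H_\ell$ \\
compute $J$ anchored by $T_j$ (Lemma~\ref{l:root}) \\
compute $F$ such that $H_j \cup J \cup F$ is $k$-connected (Lemma~\ref{l:round}) \\
\Return $H_j \cup J \cup F$
\end{algorithm}

\medskip

We check that step~3 always succeeds. The set $R$ anchors $I$ throughout the loop. This is because both ends of every deleted edge join $R$, so a set disjoint from the new $R$ keeps all its neighbors. By (c), each iteration adds at most $k^3$ nodes to $R$. At step~3 we thus have $|R| \leq m$, where $m=k+(\ell-1)k^3$. The assumption of the theorem says that $n \geq (4k-4)m$. By Lemma~\ref{l:count}, at least
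$$
n-(4k-5)m \ \geq \ m \ \geq \ k
$$
nodes lie in no thin set of $I$. Applying Lemma~\ref{l:flow} to every node therefore produces bundles at $k$ or more nodes.

Next, Lemma~\ref{l:round} applies in step~8, since $H_j \cup J$ has no rogue set. Such a set would contain a node of $T_j$, as $T_j$ anchors $J$. But $H_j$ contains a bundle at that node, contrary to Lemma~\ref{l:safe}.

It remains to bound the cost. The sets $H_1,\ldots,H_\ell$ are pairwise disjoint subsets of the edge set computed in step~1, so $c(H_j) \leq 2\opt/\ell$. Consequently,
$$
c(H_j)+c(J)+c(F) \ \leq \ (2/\ell+2+2)\,\opt \ .
$$
The algorithm makes two calls to Lemma~\ref{l:root} and one to Lemma~\ref{l:round}, and it computes at most $\ell n \leq n^2$ maximum flows, so it runs in polynomial time. Theorem~\ref{t:lin}, and with it Theorem~\ref{t:main}, is proved.

\end{document}
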